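\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\emb}{\hookrightarrow}

\begin{document}

\title{On Isomorphic Embeddings between Symmetric Operator Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a quasi-Banach symmetric sequence space which has finite concavity or is a weighted Lorentz space. We prove that a symmetric ideal $C_F$ is isomorphic to a subspace of $C_E$ exactly when $F$ is one of the spaces
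$$\ell_2,\qquad E_b=\{a: a\otimes b\in E\},\qquad E_b\cap \ell_2\qquad (0\ne b\in E).$$
Gao, Huang, Sukochev and Yu had settled the case when both ideals belong to the scale $C_{p,q}$. As applications, we find all embeddings between Lorentz--Zygmund ideals, and we show that the submultiplicativity condition in their theorem on weighted Lorentz ideals cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}
Every symmetric sequence space $E$ generates an ideal $C_E$ of operators on a Hilbert space. Since the work of Arazy and Lindenstrauss \cite{AL,Arazy}, a basic problem has been to decide when one such ideal is isomorphic to a subspace of another. For complemented subspaces of separable Banach ideals, the answer was recently found by Guo and Huang \cite{GH}: $C_F$ embeds complementably into $C_E$ only if $F=E$ or $F=\ell_2$. This paper deals with arbitrary isomorphic embeddings (written $C_F\emb C_E$) between quasi-Banach ideals.

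\subsection{Embeddings between symmetric ideals}
Our starting point is the following result of Gao, Huang, Sukochev and Yu.

\begin{theorem}[{\cite[Theorem 1.6]{GHSY}}]\label{old}
For parameters in $(0,\infty)$, an embedding $C_{p_1,q_1}\emb C_{p_2,q_2}$ exists precisely when $(p_1,q_1)$ equals $(2,2)$ or $(p_2,q_2)$.
\end{theorem}

This is a special case of a general problem.

\begin{quest}\label{Q}
Given $E$, which symmetric ideals $C_F$ embed into $C_E$?
\end{quest}

Two kinds of partial answers are available. First, if $c_0,\ell_2\not\emb E$ and $\ell_2\not\emb F$, then any embedding can be replaced by one of the form $x\mapsto x\otimes b$. This is due to Arazy \cite[Corollary 5.3]{Arazy} for Banach ideals, and to \cite{HSY} and \cite[Lemma 1.5]{GHSY} for quasi-Banach ideals. Second, for separable Banach ideals, the block diagonal subspace $S_E$ of $C_E$ contains no $C_F$ with $F\neq\ell_2$ in each of the following cases:
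\begin{itemize}
\item $\ell_2\not\emb E$ (Huang, Sadovskaya and Sukochev \cite[Theorem 4.1]{HSS});
\item $E$ has property $(*)$, that is, every normalized block sequence tending to zero in $\ell_\infty$ has a subsequence equivalent to the basis of $\ell_2$ \cite[Theorem 4.4]{HSS};
\item $E$ has finite cotype \cite{GH}.
\end{itemize}

We answer Question~\ref{Q} for the whole ideal $C_E$, for every $F$, and without local convexity. The next property covers the first two cases above.

\begin{definition}\label{defH}
The space $E$ has \emph{property} (H) if the following holds. Let $y_{i,j}\in E$, $i,j\ge1$, be pairwise disjoint finitely supported vectors whose rows $\{y_{i,j}\}_{j\ge1}$ are equivalent to the unit vector basis of $\ell_2$, uniformly in $i$. Then there are $i_1<i_2<\cdots$ and $y_k\in{\rm span}\{y_{i_k,j}\}_{j\ge1}$ such that $\{y_k\}_{k\ge1}$ is equivalent to the unit vector basis of $\ell_2$.
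\end{definition}

For sequences $a,b$, let $a\otimes b=(a_ib_j)_{i,j}$. For $0\ne b\in E$, let $E_b:=\{a:a\otimes b\in E\}$, with the quasi-norm $\norm{a\otimes b}_E$. The upper triangular part of $C_F$ is denoted by $T_F$. Our main result is as follows.

\begin{theorem}\label{main}
Let $E$ and $F$ be quasi-Banach symmetric sequence spaces, with $F$ separable. Assume that
\begin{enumerate}
\item[(a)] either $E$ is $q$-concave for some $q<\infty$,
\item[(b)] or $c_0\not\emb E$ and $E$ has property {\rm(H)}.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $C_F\emb C_E$;
\item[(ii)] $T_F\emb C_E$;
\item[(iii)] there are $b\in E$ and $c\ge0$ such that
\begin{equation}\label{formula}
\norm{a}_F\approx\norm{a\otimes b}_E+c\norm{a}_2,\qquad a\in c_{00};
\end{equation}
\item[(iv)] $F$ coincides with $\ell_2$, $E_b$ or $E_b\cap\ell_2$ for some $0\ne b\in E$.
\end{enumerate}
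\end{theorem}

Under (a) or (b), the ideal $C_E$ is separable, so nothing is lost in (i) by taking $F$ separable. For a Banach space $E$, condition (a) means finite cotype \cite[Section 1.f]{LT2}. Condition (b) holds for all weighted Lorentz spaces, including those without finite cotype. Some hypothesis on $E$ is unavoidable: a construction as in \cite{GH} shows that the theorem fails for certain reflexive spaces (Example~\ref{sharp}). We have no description of the ideals in $C_E$ when both (a) and (b) fail.

\subsection{Embeddings between Lorentz--Zygmund ideals}
Let $C_{p,q,\alpha}$ be the ideal generated by the Lorentz--Zygmund space $\ell_{p,q,\alpha}$ (see Section~\ref{lorentz}); thus $C_{p,q,0}=C_{p,q}$. The next theorem contains Theorem~\ref{old}. It also shows that the rigidity found there disappears when a negative power of the logarithm is inserted in the weight.

\begin{theorem}\label{LZ}
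Let $0<p_1,p_2,q_1,q_2<\infty$ and $\alpha_1,\alpha_2\in\mathbb R$. Then $C_{p_1,q_1,\alpha_1}\emb C_{p_2,q_2,\alpha_2}$ if and only if one of the following holds:
\begin{enumerate}
\item $(p_1,q_1,\alpha_1)=(2,2,0)$;
\item $(p_1,q_1,\alpha_1)=(p_2,q_2,\alpha_2)$;
\item $(p_1,q_1)=(p_2,q_2)$ and $\alpha_2<\alpha_1<0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} gives new information on $C_{p,q}$ itself. For $q\le p$, it contains no symmetric ideals other than $C_2$ and $C_{p,q}$, whereas for $q>p$ it contains uncountably many (Corollary~\ref{Cpq}).

\subsection{Embeddings into weighted Lorentz ideals}
Let $s_n=w_1+\dots+w_n$. By \cite[Theorem 5.3]{GHSY}, if
\begin{equation}\label{subm}
\sup_{n,k\ge1}\frac{s_{nk}}{s_ns_k}<\infty,
\end{equation}
then $C_2$ and $C_{d(w,p)}$ are the only weighted Lorentz ideals that embed into $C_{d(w,p)}$. It was left open there whether \eqref{subm} is needed. Case (3) of Theorem~\ref{LZ} shows that it is: for every $0<p<\infty$,
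$$C_{d(v,p)}\emb C_{d(w,p)}\quad\mbox{if}\quad v_n=(1+\log n)^{-\beta},\quad w_n=(1+\log n)^{-\gamma},\quad 0<\beta<\gamma .$$
For arbitrary weights, the problem reduces to the commutative one, and the non-embedding of $C_p$ proved in \cite[Theorem 5.2]{GHSY} turns out to be the only exception.

\begin{theorem}\label{weighted}
Let $0<p<\infty$, let $w$ decrease to zero with $\sum_n w_n=\infty$, and put $E=d(w,p)$. Let $F$ be a separable quasi-Banach symmetric sequence space.
\begin{enumerate}
\item $C_F\emb C_E$ if and only if $F\emb E\oplus\ell_2$ and either $F\ne\ell_p$ or $p=2$.
\item If \eqref{subm} holds, then these spaces $F$ are exactly $\ell_2$, $E$ and $E\cap\ell_2$. If \eqref{subm} fails, then there are uncountably many of them.
\end{enumerate}
\end{theorem}

For standard facts on bases and on quasi-Banach spaces, see \cite{LT1,LT2,KPR}.

\section{Preliminaries}
Scalars are complex. We write $A\lesssim B$ if $A\le KB$ with a constant $K$ independent of the variable vector, matrix or index, and $A\approx B$ if $A\lesssim B\lesssim A$. An equality of sequence spaces includes equivalence of the quasi-norms. The sequence consisting of $n$ ones followed by zeros is denoted by $\one_n$.

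\subsection{Symmetric sequence spaces and ideals}
Let $H=\ell_2$, with basis $\{e_i\}_{i\ge1}$, norm $|\cdot|$ and matrix units $e_{i,j}$. Let $Q_n$ be the projection onto $\mathbb C^n={\rm span}\{e_1,\dots,e_n\}$. The singular values of an operator $x$ are $\mu(0;x)\ge\mu(1;x)\ge\cdots$. They satisfy
\begin{equation}\label{fan}
\mu(s+t;x+y)\le\mu(s;x)+\mu(t;y).
\end{equation}
Sequences, indexed by any countable set, are identified with diagonal operators.

A nonzero quasi-Banach space $E\subset\ell_\infty$ is \emph{symmetric} if $x\in E$ and $\mu(y)\le\mu(x)$ imply $y\in E$ and $\norm y_E\le\norm x_E$. We normalize $\norm{e_1}_E=1$. Such a space is separable exactly when the finitely supported sequences $c_{00}$ are dense in it. The ideal $C_E=\{x:\mu(x)\in E\}$ is complete for $\norm x_E:=\norm{\mu(x)}_E$ \cite{S14}. We use the same notation for operators between different Hilbert spaces. A \emph{finite matrix} is one with finitely many nonzero entries, and $T_E$ is the closed span of $\{e_{i,j}\}_{i\le j}$ in $C_E$.

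The Aoki--Rolewicz renorming $\inf\{(\sum_k\norm{x_k}_E^r)^{1/r}:x=\sum_kx_k\}$ preserves the ideal property. In general arguments we may therefore assume that, for some $0<r\le1$,
$$\norm{x+y}_E^r\le\norm x_E^r+\norm y_E^r,\qquad x,y\in C_E.$$
In particular, the quasi-norm is continuous. In an equivalence with $\norm x_F$, a term bounded by $\varepsilon\norm x_F$ can be added or removed once $\varepsilon$ is small enough in terms of the equivalence constants. We call such a term \emph{negligible}. A typical example is $\sum_ka_kz_k$ with $\sum_k\norm{z_k}_E^r$ small, since $\norm a_\infty\le\norm a_F$.

The space $E$ is \emph{$q$-concave}, with constant $M_q$, if $\sum_k\norm{y_k}_E^q\le M_q^q\norm{(\sum_k|y_k|^q)^{1/q}}_E^q$ for all finite families in $E$. Approximation by simple functions then gives
\begin{equation}\label{conc}
\Ex\norm f_E^q\le M_q^q\norm{(\Ex|f|^q)^{1/q}}_E^q
\end{equation}
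for every random vector $f$ with finitely many coordinates, each in $L_q$.

The condition $c_0\not\emb E$ is equivalent to
\begin{equation}\label{BC}
\sup_n\norm{a\one_n}_E<\infty\quad\Longrightarrow\quad a\in E\ \mbox{ and }\ \norm{a-a\one_n}_E\to0 .
\end{equation}
Indeed, if the truncations of $a$ are bounded but not Cauchy, then suitable disjoint pieces of $a$ span $c_0$. Conversely, if \eqref{BC} holds, then the basis of a copy of $c_0$ has a subsequence equivalent to a block sequence, whose formal sum contradicts \eqref{BC}. The first argument also shows that $q$-concavity implies \eqref{BC}. Since $\mu(k;Q_nz)\uparrow\mu(k;z)$ for $z\in B(H)$, condition \eqref{BC} yields
\begin{equation}\label{fatou}
\sup_n\norm{Q_nz}_E<\infty\quad\Longrightarrow\quad z\in C_E\ \mbox{ and }\ \norm{z-Q_nz}_E+\norm{z-zQ_n}_E\to0 .
\end{equation}

The map $a\mapsto a\otimes b$ identifies $E_b$ with a closed subspace of $E$. Thus $E_b$ is a quasi-Banach symmetric space, contained in $E$ as a set, and it is separable under \eqref{BC}. Its basis is the classical block basis generated by the vector $b$; see \cite{ACL,CL} and \cite[Section 3.a]{LT1}.

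\subsection{Lorentz spaces}\label{lorentz}
Consider the quasi-norm
$$\norm x=\Big(\sum_{n\ge1}\mu(n-1;x)^qw_n\Big)^{1/q},\qquad 0<q<\infty.$$
If $w$ is positive and nonincreasing with $\sum_nw_n=\infty$, it defines $d(w,q)$. If
$$w_n=n^{q/p-1}L(n)^{\alpha q},\qquad L(n):=1+\log n,$$
with $0<p<\infty$ and $\alpha\in\mathbb R$, it defines $\ell_{p,q,\alpha}$. We put $\ell_{p,q}=\ell_{p,q,0}$. All these spaces satisfy \eqref{BC} by dominated convergence. The first assertion below is well known for $d(w,q)$ and $\ell_{p,q}$ \cite{ACL,Popa,CD}.

\begin{lemma}\label{flat}
Let $E=d(w,q)$ or $E=\ell_{p,q,\alpha}$. Every semi-normalized disjoint sequence $\{z_k\}$ in $E$ with $\norm{z_k}_\infty\to0$ has a subsequence equivalent to the unit vector basis of $\ell_q$. Moreover, $E$ satisfies condition {\rm(b)} of Theorem~\ref{main}.
\end{lemma}
\begin{proof}
We may take the $z_k$ normalized and finitely supported. If $y$ has exactly $m$ nonzero coordinates, then for large $k$
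$$\norm{y\oplus z_k}^q-\norm y^q-1=\sum_n(w_{n+m}-w_n)\mu(n-1;z_k)^q .$$
This tends to zero, because either $w$ is nonincreasing or $w_{n+1}/w_n\to1$. Hence, for fixed $k_1<\dots<k_l$,
$$\Big\|\sum_{i\le l}t_iz_{k_i}+tz_k\Big\|^q\longrightarrow\Big\|\sum_{i\le l}t_iz_{k_i}\Big\|^q+t^q,\qquad t_i,t\in[0,1].$$
The convergence is uniform, since the functions are monotone in each variable and the limit is continuous. Choosing $k_{l+1}$ with error at most $2^{-l-1}$ gives the subsequence.

Now let $\{y_{i,j}\}$ be as in Definition~\ref{defH}. Long averages in each row give disjoint normalized vectors with arbitrarily small supremum norm. Applying the first assertion within one row, we get $q=2$. Applying it to a sequence of such vectors taken from different rows, we get (H).
\end{proof}

\section{Isomorphic embedding of $C_F$ into $C_E$}
\subsection{Proof of Theorem~\ref{main}}
We need two tools, which are proved in the appendices. The first is a variant of the decompositions in \cite{Arazy,HSY}. Since $E$ may contain $\ell_2$, a block diagonal term has to be kept.

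\begin{proposition}\label{decomp}
Suppose that $c_0\not\emb E$ and $T_F\emb C_E$. Then there are $b\in E$, $c\ge0$ and linear maps $D_j$ from $\mathbb C^j$ into finite-dimensional matrix algebras such that
\begin{equation}\label{three}
\norm x_F\approx\norm{x\otimes b}_E+c\norm x_2+\Big\|\bigoplus_jD_j(xe_j)\Big\|_E
\end{equation}
for all finite upper triangular matrices $x$.
\end{proposition}

The second tool controls the last term of \eqref{three}. A \emph{Gaussian matrix} is a random matrix distributed as $\sum_{i=1}^mg_ix_i$, where the $x_i$ are fixed finite matrices and the $g_i$ are independent real standard Gaussian variables.

\begin{proposition}\label{couple}
Let $E$ be $q$-concave. Let $X_1,\dots,X_n$ and $X_1',\dots,X_n'$ be Gaussian matrices, with arbitrary joint distributions, such that $X_j$ and $X_j'$ have the same distribution for each $j$. Then
$$\Ex\Big\|\bigoplus_jX_j\Big\|_E^q\approx\Ex\Big\|\bigoplus_jX_j'\Big\|_E^q,$$
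with constants depending only on $E$ and $q$.
\end{proposition}

A comparison of this kind, between common and independent random signs in Banach ideals of finite cotype, is the basis of the result on $S_E$ in \cite{GH}. Our proof works with quantiles of singular values and needs no convexity.

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Leftrightarrow$(iv) holds because $c_{00}$ is dense in all the spaces concerned.

(iii)$\Rightarrow$(i): Let $J$ be an isometry of $C_2$ onto the first row of $C_E$. Since $\mu(x\otimes b)=\mu(\mu(x)\otimes b)$, the map $x\mapsto(x\otimes b)\oplus cJx$ is an isomorphic embedding on the finite rank operators. These are dense in $C_F$.

(ii)$\Rightarrow$(iii): Take $b,c,D_j$ from Proposition~\ref{decomp}, and write $D(x)=\bigoplus_jD_j(xe_j)$.

\textbf{Case (a).} Let $n$ be a power of $2$, and let $W$ be a real orthogonal $n\times n$ matrix with entries $\pm n^{-1/2}$. Let $G$ be an $m\times n$ matrix with independent $N(0,1/m)$ entries. As $m\to\infty$, the matrix $G^*G$ tends to the identity in every $L_s$, $s<\infty$. Fix $m$ so large that
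$$\Ex\mu(0;G)^q\le2,\qquad \Ex\mu(n-1;G)^q\ge1/2.$$
For $a\in\mathbb R^n$, let $x_a$ be the matrix $G\,{\rm diag}(a)W$, placed in rows $1,\dots,m$ and columns $m+1,\dots,m+n$. It is upper triangular, and
$$\mu(n-1;G)\,\mu(a)\le\mu(x_a)\le\mu(0;G)\,\mu(a).$$
Hence the $L_q$-averages of $\norm{x_a}_F$, $\norm{x_a\otimes b}_E$ and $\norm{x_a}_2$ are equivalent to $\norm a_F$, $\norm{a\otimes b}_E$ and $\norm a_2$, respectively.

Each of the $n$ columns of $G\,{\rm diag}(a)W$ is a centered Gaussian vector in $\mathbb R^m$ with covariance $(mn)^{-1}\norm a_2^2I$. So $D_j(x_ae_j)$ and $\norm a_2D_j(x_{e_1}e_j)$ are Gaussian matrices with the same distribution. By Proposition~\ref{couple},
$$(\Ex\norm{D(x_a)}_E^q)^{1/q}\approx c_n\norm a_2,\qquad c_n:=(\Ex\norm{D(x_{e_1})}_E^q)^{1/q}.$$
Taking $L_q$-averages in \eqref{three}, we obtain
$$\norm a_F\approx\norm{a\otimes b}_E+(c+c_n)\norm a_2,\qquad a\in\mathbb R^n,$$
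with constants independent of $n$. The choice $a=e_1$ shows that the numbers $c_n$ are bounded. Letting $n\to\infty$ along a subsequence on which they converge gives (iii).

\textbf{Case (b).} Fix pairwise disjoint infinite sets of integers $J_i\subset[i,\infty)$. Choose pairwise disjoint vectors $y_{i,j}\in c_{00}$, $j\in J_i$, with $\mu(y_{i,j})=\mu(D_je_i)$.

Let $i_1<i_2<\cdots$, let $t^{(k)}\in c_{00}$ be a unit vector of $\ell_2$ supported in $J_{i_k}$, and put $y_k=\sum_jt_j^{(k)}y_{i_k,j}$. For $a\in c_{00}$, the matrix $x=\sum_{k,j}a_kt_j^{(k)}e_{i_k,j}$ is upper triangular. It has at most one nonzero entry in each column, and $\mu(x)=\mu(a)$. By \eqref{three},
\begin{equation}\label{rows}
\norm a_F\approx\norm{a\otimes b}_E+c\norm a_2+\Big\|\sum_ka_ky_k\Big\|_E,
\end{equation}
with constants independent of the choice of $i_k$ and $t^{(k)}$. In particular, $\|\sum_jt_jy_{i,j}\|_E\lesssim\norm t_2$ uniformly in $i$. Put
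$$\lambda_i:=\sup_m\ \inf\Big\{\Big\|\sum_jt_jy_{i,j}\Big\|_E:\ t\in c_{00},\ \norm t_2=1,\ {\rm supp}\,t\subset J_i\cap[m,\infty)\Big\}.$$

If $\liminf_i\lambda_i=0$, we can make $\sum_k\norm{y_k}_E^r$ as small as we wish. The last term of \eqref{rows} is then negligible, and (iii) follows.

If $\liminf_i\lambda_i>0$, then deleting finitely many rows, and finitely many terms from each remaining row, leaves an array as in Definition~\ref{defH}. Property (H) provides vectors $y_k$ equivalent to the basis of $\ell_2$. Their coefficient vectors $t^{(k)}$ are semi-normalized in $\ell_2$, so we may normalize them. Now \eqref{rows} gives (iii) with $c+1$ in place of $c$.
\end{proof}

\subsection{Some consequences and an example}
We write $E\otimes E\subset E$ if $a\otimes b\in E$ for all $a,b\in E$. By the closed graph theorem and the uniform boundedness principle, this is equivalent to $\norm{a\otimes b}_E\lesssim\norm a_E\norm b_E$.

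\begin{corollary}\label{count}
Let $E$ satisfy {\rm(a)} or {\rm(b)}. If $E\otimes E\subset E$, then the symmetric ideals that embed into $C_E$ are $C_2$, $C_E$ and $C_E\cap C_2$. Otherwise, there are uncountably many.
\end{corollary}
\begin{proof}
If $E\otimes E\subset E$, then $E_b=E$ for all $b\ne0$, and Theorem~\ref{main} applies.

Suppose now that the spaces $E_b$ form a countable family $\{E_{b_k}\}$. Choose $\varepsilon_k>0$ with $b:=\bigoplus_k\varepsilon_kb_k\in E$. Then $E_b\subset E_{b'}$ for every $0\ne b'\in E$. As above, there is a constant $K$ such that
$$\norm{a\otimes b'}_E\le K\norm{a\otimes b}_E\norm{b'}_E,\qquad a\in c_{00},\ b'\in E.$$
Write $b=b_0+b'$ with $b_0\in c_{00}$ and $K\norm{b'}_E\le1/2$. Then
$$(1-2^{-r})\norm{a\otimes b}_E^r\le\norm{a\otimes b_0}_E^r\lesssim\norm a_E^r .$$
Hence $E=E_b\subset E_{b'}$ for all $b'\neq 0$, that is, $E\otimes E\subset E$.
\end{proof}

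The next statement was obtained in \cite[Appendix A]{GHSY} for spaces containing no copy of $\ell_2$.

\begin{corollary}
Suppose that each of $E$ and $F$ satisfies {\rm(a)} or {\rm(b)}. If $C_F\emb C_E$ and $C_E\emb C_F$, then $E=F$.
\end{corollary}
\begin{proof}
Since $(\ell_2)_b=\ell_2$, if one of the spaces is $\ell_2$, then so is the other. In the remaining case, Theorem~\ref{main}(iv) gives $F\subset E$ and $E\subset F$.
\end{proof}

\begin{rem}
Let $M$ be an Orlicz function satisfying the $\Delta_2$-condition at zero, so that $\ell_M$ has finite cotype. By \eqref{formula}, the symmetric ideals that embed into $C_{\ell_M}$ are exactly the Orlicz ideals $C_{\ell_N}$ with $N(t)=ct^2+\sum_nM(|b_n|t)$, where $c\ge0$ and $b\in\ell_M$ are not both zero.
\end{rem}

\begin{example}\label{sharp}
Theorem~\ref{main} fails for some reflexive Banach spaces $E$. As noted in \cite{GH}, the Schatten class $C_4$ embeds into a reflexive space $X$ with a normalized $1$-unconditional basis $\{f_n\}$. We apply Davis's construction (see \cite[Section 3.b]{LT1}) to $X$. For $a\in\ell_3$, put
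$$|a|_m=\inf\{m^{-1}\norm y_2+m\norm z_3:a=y+z\},\qquad \norm a_E=\Big\|\sum_n|a|_{m_n}f_n\Big\|_X,\qquad m_n=2^{n^2}.$$
The resulting symmetric space satisfies $\ell_2\subset E\subset\ell_3$. It is reflexive, being a closed subspace of an $X$-sum of reflexive spaces.

Averaging gives $|\one_N|_m=\min\{N^{1/2}/m,\,mN^{1/3}\}$. So disjoint vectors $y_n$ with $\mu(y_n)=m_n^{-5}\one_{m_n^{12}}$ satisfy $|y_n|_{m_l}=\min\{m_n/m_l,\,m_l/m_n\}$. These numbers are summable over the pairs $n\ne l$, so $\{y_n\}$ is equivalent to $\{f_n\}$. Thus $C_4\emb X\emb E\emb C_E$. However, (iv) fails, because $\ell_4\ne\ell_2$ and $\ell_4\not\subset E$.

This space $E$, like every Banach space, is finitely representable in any space without finite cotype. Hence finite cotype is the weakest super-property of a Banach space $E$ under which Theorem~\ref{main} holds.
\end{example}

\section{Embeddings between Lorentz--Zygmund ideals}
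We first construct the embeddings in case (3) of Theorem~\ref{LZ}.

\begin{lemma}\label{logs}
Let $\alpha<\beta<0$ and $E=\ell_{p,q,\alpha}$. Then $\ell_{p,q,\beta}=E_b$ for some $b\in E$.
\end{lemma}
\begin{proof}
For $l\ge0$, put $N_l=2^{2^l}$ and $\norm x_{(l)}=\sup_{|A|\le N_l}\norm{x\chi_A}_{p,q}$. For $\gamma<0$ we have $\sum_{l:N_l\ge n}2^{l\gamma q}\approx L(n)^{\gamma q}$, and therefore
\begin{equation}\label{trunc}
\norm x_{p,q,\gamma}^q\approx\sum_{l\ge0}2^{l\gamma q}\norm x_{(l)}^q .
\end{equation}
Let $\theta=\beta-\alpha>0$, $b_j=2^{j\theta}N_j^{-1/p}\one_{N_j}$ and $b=\bigoplus_{j\ge0}b_j$. Since $\norm{a\otimes\one_N}_{p,q}\approx N^{1/p}\norm a_{p,q}$ and $N_{l+1}=N_l^2$, we have
$$\norm{a\otimes b}_{(l+1)}\ge\norm{a\otimes b_l}_{(l+1)}\approx2^{l\theta}\norm a_{(l)} .$$
In the other direction, $\norm{a\otimes b_j}_{(l)}\lesssim2^{j\theta}\norm a_{(l)}$ for $j\le l$, while for $j>l$
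$$\norm{a\otimes b_j}_{(l)}\lesssim2^{j\theta}(N_l/N_j)^{1/p}\norm a_\infty\le2^{j\theta}N_j^{-1/(2p)}\norm a_{(l)} .$$
Summing over $j$ with the help of an equivalent $r$-norm on $\ell_{p,q}$ gives $\norm{a\otimes b}_{(l)}\lesssim2^{l\theta}\norm a_{(l)}$. By \eqref{trunc}, $\norm{a\otimes b}_{p,q,\alpha}\approx\norm a_{p,q,\beta}$. Taking $a=e_1$ shows that $b\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LZ}]
Put $F=\ell_{p_1,q_1,\alpha_1}$ and $E=\ell_{p,q,\alpha}$, where $(p,q,\alpha)=(p_2,q_2,\alpha_2)$. By Lemma~\ref{flat}, Theorem~\ref{main} applies. Together with Lemma~\ref{logs}, it gives the sufficiency.

Conversely, assume that \eqref{formula} holds and $F\ne\ell_2$, so that $b\ne0$. Let
$$\varphi(n)=\norm{\one_n}_F\approx n^{1/p_1}L(n)^{\alpha_1},\qquad\psi(n)=\norm{\one_n\otimes b}_E .$$
Summing the weight over intervals of length $n$, we get
$$\psi(n)^q\approx n^{q/p}\sum_{k\ge1}\mu(k-1;b)^qk^{q/p-1}L(nk)^{\alpha q}.$$
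The term $k=1$ gives a lower bound. For the upper bound, use $L(nk)\le L(n)L(k)$ if $\alpha\ge0$, and dominated convergence if $\alpha<0$. This yields
\begin{equation}\label{psi}
\psi(n)\approx n^{1/p}L(n)^\alpha\quad(\alpha\ge0),\qquad n^{1/p}L(n)^\alpha\lesssim\psi(n)=o(n^{1/p})\quad(\alpha<0).
\end{equation}

Take disjoint vectors $z_n$ with $\mu(z_n)=\one_n/\varphi(n)$, and put $\theta_n=c\norm{z_n}_2=c\sqrt n/\varphi(n)$. By \eqref{formula}, $1\approx\psi(n)/\varphi(n)+\theta_n$. Note that $\theta_n\not\to0$ forces $(p_1,\alpha_1)=(2,0)$.

Suppose that $\liminf_n\psi(n)/\varphi(n)=0$. Then $\theta_n\not\to0$, and by \eqref{formula} a subsequence of $\{z_n\}$ is equivalent in $F$ to the basis of $\ell_2$. Lemma~\ref{flat} gives $q_1=2$, so $F=\ell_2$, which we have excluded. Hence $\psi\approx\varphi$. By \eqref{psi}, we have $p_1=p$, and either $\alpha_1=\alpha$ or $\alpha<\alpha_1<0$.

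It remains to show that $q_1=q$. Lemma~\ref{flat} now applies both to $\{z_n\}$ in $F$ and to $\{z_n\otimes b\}$ in $E$. Along a subsequence, \eqref{formula} becomes
$$\norm t_{q_1}\approx\norm t_q+\norm{(t_k\theta_{n_k})_k}_2,\qquad t\in c_{00}.$$
Passing to a further subsequence, $\{\theta_{n_k}\}$ is either square summable or bounded away from zero. In the first case, $q_1=q$. In the second, $(p_1,\alpha_1)=(2,0)$ and $q_1=\min\{q,2\}$. As $F\ne\ell_2$, we again get $q_1=q$.
\end{proof}

\section{Embeddings into weighted Lorentz ideals}

\begin{proof}[Proof of Theorem~\ref{weighted}]
By Lemma~\ref{flat}, Theorem~\ref{main} applies to $E=d(w,p)$.

\textbf{(1)}: If $C_F\emb C_E$, then \eqref{formula} holds, and $a\mapsto(a\otimes b,ca)$ embeds $F$ into $E\oplus\ell_2$. As in \cite[Theorem 5.2]{GHSY}, dominated convergence gives
$$\frac1n\norm{\one_n\otimes b}_E^p=\sum_{k\ge1}\mu(k-1;b)^p\,\frac{s_{nk}-s_{n(k-1)}}n\longrightarrow0,$$
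because the fraction is at most $w_k$ and tends to zero (here $s_0=0$). So, if $F=\ell_p$, then $n^{1/p}\approx c\sqrt n$ and $p=2$.

For the converse, we follow the analysis of symmetric basic sequences in \cite{ACL,Popa}. Let $F\emb E\oplus\ell_2$. Take a coordinatewise convergent subsequence of the images of the unit vectors, and form differences of disjoint pairs. By symmetry and a gliding hump argument, the basis of $F$ is equivalent to a disjoint sequence $\{(y_k,h_k)\}$ in $E\oplus\ell_2$.

We may assume that $\norm{h_k}_2\to c$ and that $\mu(y_k)\to b$ coordinatewise. By \eqref{BC}, $b\in E$. Write $y_k=y_k'+y_k''$, where $y_k'$ consists of the $n_k$ largest coordinates of $y_k$. If $n_k\to\infty$ slowly enough, then $\norm{\mu(y_k')-b}_E\to0$ and $\norm{y_k''}_\infty\to0$. Passing to a subsequence, applying Lemma~\ref{flat} to $\{y_k''\}$ unless it tends to zero in $E$, and dropping negligible terms, we get
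$$\norm a_F\approx\norm{a\otimes b}_E+c'\norm a_p+c\norm a_2,\qquad a\in c_{00},$$
for some $c'\ge0$. If $c'=0$, this is \eqref{formula}. Suppose that $c'>0$. The triangle inequality in $d(w,1)$ gives $\norm{a\otimes b}_E\le\norm a_p\norm b_E$, so $F$ is $\ell_p$ or $\ell_2$. By assumption, $F=\ell_2$. In both cases, $C_F\emb C_E$.

\textbf{(2)}: By Corollary~\ref{count}, it suffices to check that \eqref{subm} is equivalent to $\norm{a\otimes b}_E\lesssim\norm a_E\norm b_E$ (compare \cite{ACL}). This inequality gives \eqref{subm} for $a=\one_n$, $b=\one_k$. Conversely, write $\mu(a)^p=\sum_n\alpha_n\one_n$ and $\mu(b)^p=\sum_k\beta_k\one_k$ with $\alpha_n,\beta_k\ge0$. By the triangle inequality in $d(w,1)$ and \eqref{subm},
\[
\norm{a\otimes b}_E^p\le\sum_{n,k}\alpha_n\beta_ks_{nk}\lesssim\sum_n\alpha_ns_n\sum_k\beta_ks_k=\norm a_E^p\norm b_E^p.\qedhere
\]
\end{proof}

\begin{corollary}\label{Cpq}
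Let $0<p,q<\infty$. If $q\le p$, then $C_2$ and $C_{p,q}$ are the only symmetric ideals that embed into $C_{p,q}$. If $q>p$, then uncountably many do.
\end{corollary}
\begin{proof}
We apply Corollary~\ref{count}, noting that $\ell_{p,q}\cap\ell_2$ is either $\ell_{p,q}$ or $\ell_2$. The facts on tensor products that we need go back to O'Neil \cite{ONeil}. For $q\le p$, the weight $n^{q/p-1}$ is nonincreasing and satisfies \eqref{subm}, so the last display applies. For $q>p$, let $a=(k^{-1/p})_{k\le n}$. Counting the pairs $(k,l)$ with $kl\le t$ gives $\mu(m-1;a\otimes a)\gtrsim(L(m)/m)^{1/p}$ for $m\le n$. Thus $\norm{a\otimes a}_{p,q}\gtrsim L(n)^{1/p+1/q}$, whereas $\norm a_{p,q}^2\approx L(n)^{2/q}$.
\end{proof}

\appendix

\section{A decomposition of embeddings of the triangular part}
Throughout this appendix, $c_0\not\emb E$. We use Arazy's splitting of a sequence of operators into row, column and diagonal parts \cite{Arazy} (see \cite{HSY} for quasi-Banach ideals). We give the details, since we need it with a linear parameter and with no assumption on $\ell_2$.

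Let $\widetilde H=H\oplus H_1\oplus H_2\oplus\cdots$, where each $H_j$ is a copy of $H$. Operators on $H$, or between $H$ and $\widetilde H$, are regarded as operators on $\widetilde H$, extended by zero.

\begin{lemma}\label{split}
Let $Y_1\subset Y_2\subset\cdots$ be finite-dimensional subspaces of $H$, with union $Y$. Let $S_j:Y_j\to C_E$ be uniformly bounded linear maps such that $S_j\xi\to0$ in the weak operator topology for each $\xi\in Y$. For every $\varepsilon>0$, there exist
\begin{itemize}
\item integers $k_1<k_2<\cdots$ and $n_0<n_1<\cdots$,
\item bounded linear maps $\rho,\kappa:Y\to C_E$,
\item isometries $u_j,v_j:H\to\widetilde H$ with $u_i^*u_j=v_i^*v_j=0$ for $i\ne j$,
\end{itemize}
such that, with $P_j=Q_{n_j}-Q_{n_{j-1}}$ and $D_j\xi=P_j(S_{k_j}\xi)P_j$,
$$\norm{S_{k_j}\xi-\rho(\xi)u_j^*-v_j\kappa(\xi)-D_j\xi}_E^r\le\varepsilon2^{-j}|\xi|^r,\qquad\xi\in Y_j .$$
\end{lemma}
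\begin{proof}
Along a diagonal subsequence, $\langle(S_k\xi)^*h,(S_k\xi')^*h'\rangle$ converges for all $\xi,\xi'\in Y$ and $h,h'\in H$. The limit is a positive definite kernel, so it is the Gram kernel of a family of vectors in a separable Hilbert space, which we embed into $H$. These vectors inherit the linear relations and the bounds satisfied by the vectors $(S_k\xi)^*h$. Hence there is a linear map $\rho:Y\to B(H)$ with
\begin{equation}\label{gram}
\langle\rho(\xi)^*h,\rho(\xi')^*h'\rangle=\lim_k\langle(S_k\xi)^*h,(S_k\xi')^*h'\rangle .
\end{equation}
In particular, $\norm{Q_n\rho(\xi)}_E=\lim_k\norm{Q_nS_k\xi}_E\lesssim|\xi|$. By \eqref{fatou}, $\rho$ is a bounded map into $C_E$. In the same way, along a further subsequence, we obtain a bounded linear map $\kappa:Y\to C_E$ with
$$\langle\kappa(\xi)h,\kappa(\xi')h'\rangle=\lim_k\langle(S_k\xi)h,(S_k\xi')h'\rangle .$$

We choose the remaining objects by induction. At step $j$, write $S=S_{k_j}\xi$, $Q=Q_{n_{j-1}}$ and $Q'=Q_{n_j}$. The operator to be estimated equals
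\begin{multline*}
QSQ+(S-Q'SQ')+\big(QSP_j-Q\rho(\xi)u_j^*\big)+\big(P_jSQ-v_j\kappa(\xi)Q\big)\\
-(1-Q)\rho(\xi)u_j^*-v_j\kappa(\xi)(1-Q).
\end{multline*}
We make the $r$-th power of the quasi-norm of each of the six terms at most $\varepsilon2^{-j}/6$ on the unit ball of $Y_j$. For the last two terms, this is arranged by \eqref{fatou} when $n_{j-1}$ is chosen. The first term is small if $k_j$ is large, and the second is small if $n_j$ is then large.

For the third term, fix a basis $\{\xi_s\}$ of $Y_j$, and consider the two finite families
$$\{\rho(\xi_s)^*e_i\}_{s,\ i\le n_{j-1}}\subset H,\qquad\{P_j(S_{k_j}\xi_s)^*e_i\}_{s,\ i\le n_{j-1}}\subset P_jH\oplus H_j .$$
Let $A$ and $B$ be the operators having these vectors as columns. By \eqref{gram}, and since $Q(S_k\xi_s)Q\to0$, the matrix $B^*B$ is as close to $A^*A$ as we wish when first $k_j$ and then $n_j$ are large. By polar decomposition, there is an isometry $u_j:H\to P_jH\oplus H_j$ with $\norm{u_jA-B}_\infty=\norm{|A|-|B|}_\infty$. So the third term is small in operator norm. As its rank is at most $n_{j-1}$, it is also small in $C_E$. The fourth term is treated in the same way. Finally, the spaces $P_jH\oplus H_j$ are mutually orthogonal.
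\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomp}]
Let $T:T_F\to C_E$ be an isomorphic embedding. All matrices $x,y$ below are finite.

\textbf{Step 1: the columns.} Put $Y_j=\mathbb C^j$ and $S_j\xi=T(\xi e_j^*)$. Since $\|\sum_jt_j\xi e_j^*\|_F=|\xi|\norm t_2$, each matrix coefficient of $S_j\xi$ is square summable in $j$. So Lemma~\ref{split} applies. Define
$$R(x)=\sum_j\rho(xe_j)u_j^*,\qquad K(x)=\sum_jv_j\kappa(xe_j),\qquad D(x)=\sum_jD_j(xe_j),$$
the last one for upper triangular $x$ only. Moving the $j$-th column of $x$ to the place $k_j$, for every $j$, preserves $\mu(x)$ and triangularity. For small $\varepsilon$ the errors in Lemma~\ref{split} are negligible, and thus
\begin{equation}\label{RKD}
\norm x_F\approx\norm{R(x)+K(x)+D(x)}_E
\end{equation}
for upper triangular $x$.

Now let $x$ be arbitrary, and let $x^{(l)}$ be $x$ shifted $l$ columns to the right. This matrix is upper triangular for large $l$. Fix $n$. Since $\norm{Q_nv_j}_\infty\to0$ and $Q_nP_j=0$ for large $j$, we have $Q_nK(x^{(l)})\to0$ and $Q_nD(x^{(l)})\to0$ in $C_E$. On the other hand, $R(x)R(x)^*=\sum_j\rho(xe_j)\rho(xe_j)^*$ is unchanged by the shift, so $\norm{Q_nR(x^{(l)})}_E=\norm{Q_nR(x)}_E$. Applying \eqref{RKD} to $x^{(l)}$, and letting $l\to\infty$ and then $n\to\infty$, we get $\norm{R(x)}_E\lesssim\norm x_F$. Multiplication by $Q_n$ on the right gives $\norm{K(x)}_E\lesssim\norm x_F$. By \eqref{RKD}, also $\norm{D(x)}_E\lesssim\norm x_F$ for upper triangular $x$.

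Put $\sigma(\xi)=\rho(\xi)\oplus\kappa(\xi)^{\mathsf t}$, where ${\mathsf t}$ denotes transposition, and identify $H\oplus H$ with $H$. Let $x_i=e_i^*x$ be the $i$-th row of $x$, and put
$$\Sigma(x)=\sum_j\sigma(xe_j)\otimes e_j^*=\sum_i\sigma(e_i)\otimes x_i .$$
Then $\Sigma(x)\Sigma(x)^*=R(x)R(x)^*\oplus(K(x)^*K(x))^{\mathsf t}$. Therefore $\norm{\Sigma(x)}_E\lesssim\norm x_F$ for all $x$, and
\begin{equation}\label{SD}
\norm x_F\approx\norm{\Sigma(x)}_E+\norm{D(x)}_E
\end{equation}
for upper triangular $x$.

\textbf{Step 2: the rows.} Since $\sigma$ is bounded for the $\ell_2$-norm, $\sigma(e_i)\to0$ in the weak operator topology. Apply Lemma~\ref{split} to this sequence, with $Y_i=\mathbb C$. We obtain integers $m_1<m_2<\cdots$, operators $h,b\in C_E$, isometries $u_i',v_i'$ and disjoint diagonal blocks $d_i$. Let $U$ be the isometry $Ue_i=e_{m_i}$. Up to a negligible error, $\Sigma(Ux)$ is the sum of
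$$Z_1(x)=\sum_ih\,u_i'^{\,*}\otimes x_i,\qquad Z_2(x)=\sum_iv_i'b\otimes x_i,\qquad Z_3(x)=\sum_id_i\otimes x_i .$$
We have $Z_1Z_1^*=\norm x_2^2hh^*$, $Z_2^*Z_2=b^*b\otimes x^*x$ and $Z_3Z_3^*=\sum_i|x_i|^2d_id_i^*$, where $|x_i|$ is the Euclidean norm of the row. Hence
$$\norm{Z_1(x)}_E=\norm h_E\norm x_2,\qquad\norm{Z_2(x)}_E=\norm{x\otimes b}_E,\qquad\norm{Z_3(x)}_E=\Big\|\sum_i|x_i|d_i\Big\|_E .$$

We know that $\norm{(Z_1+Z_2+Z_3)(x)}_E\lesssim\norm x_F$. Shift the rows of $x$ down by $l$ places, and let $l\to\infty$. After multiplication by $Q_n$ on the left, the second and third summands tend to zero, which gives $\norm{Q_nh}_E\norm x_2\lesssim\norm x_F$. After multiplication by $Q_n\otimes1$ on the right, the first and third tend to zero, which gives $\norm{x\otimes bQ_n}_E\lesssim\norm x_F$. Letting $n\to\infty$, we see that $Z_1$ and $Z_2$, and hence $Z_3$, are bounded with respect to $\norm\cdot_F$. By \eqref{SD},
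\begin{equation}\label{four}
\norm x_F\approx\norm{x\otimes b}_E+\norm h_E\norm x_2+\Big\|\sum_i|x_i|d_i\Big\|_E+\norm{D(Ux)}_E
\end{equation}
whenever $Ux$ is upper triangular. Applying the bound for $Z_3$ to a single column, we also get $\|\sum_it_id_i\|_E\lesssim\norm t_2$.

\textbf{Step 3: the third term of \eqref{four}.} We substitute $x=Vy$ for a suitable isometry $V$. There are two possibilities.

If $\|\sum_{i>m}t_id_i\|_E\gtrsim(\sum_{i>m}|t_i|^2)^{1/2}$ for some $m$, let $Ve_k=e_{m+k}$. The third term is then equivalent to $\norm y_2$.

Otherwise, there are successive finitely supported unit vectors $t^{(k)}\in\ell_2$ for which the sum $\sum_k\|\sum_it_i^{(k)}d_i\|_E^r$ is as small as we wish. Let $Ve_k=t^{(k)}$. The third term then equals $\|\sum_k|y_k|\sum_it_i^{(k)}d_i\|_E$, and it is negligible.

In both cases, since $\mu(Vy)=\mu(y)$, there is $c\ge0$ such that
$$\norm y_F\approx\norm{y\otimes b}_E+c\norm y_2+\norm{D(UVy)}_E$$
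whenever $UVy$ is upper triangular. Choose $j_1<j_2<\cdots$ with $UV\mathbb C^l\subset\mathbb C^{j_l}$. Given an upper triangular matrix, move its $l$-th column to the place $j_l$, for every $l$, and apply the last equivalence. This gives \eqref{three}, with the maps $D_{j_l}UV$ and the sequence $\mu(b)$.
\end{proof}

\section{Direct sums of Gaussian matrices}
Let $\gamma$ be the standard Gaussian measure on $\mathbb R^m$. We use the concentration inequality (see \cite{Maurey})
\begin{equation}\label{maurey}
\int e^{{\rm dist}(g,A)^2/4}\,d\gamma(g)\le\frac1{\gamma(A)},
\end{equation}
valid for every Borel set $A$ of positive measure. A singular value is not a seminorm, but its moments can still be bounded by a low quantile, at the cost of tripling the index.

\begin{lemma}\label{quantile}
Let $X$ be a Gaussian matrix, $t\ge0$ an integer, $0<\delta<1$ and $0<q<\infty$. If $\Pb(\mu(t;X)\le\lambda)\ge\delta$, then
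$$(\Ex\mu(3t;X)^q)^{1/q}\le C(\delta,q)\lambda .$$
\end{lemma}
\begin{proof}
Write $X(g)=\sum_ig_ix_i$ and $A=\{g\in\mathbb R^m:\mu(t;X(g))\le\lambda\}$. This set is closed and symmetric. Hence, for $|h|\le1$,
$$\gamma(A+h)=e^{-|h|^2/2}\int_A\cosh\langle g,h\rangle\,d\gamma(g)\ge\delta/2 .$$
Let $k=\lceil2/\delta\rceil$. The $k+1$ sets $A+(i/k)h$, $0\le i\le k$, cannot be pairwise disjoint, so $(i/k)h\in A-A$ for some $1\le i\le k$. By \eqref{fan}, $\mu(2t;X(h))\le2k\lambda$ whenever $|h|\le1$. Using \eqref{fan} once more, we get
$$\mu(3t;X(g))\le\lambda+2k\lambda\,{\rm dist}(g,A),\qquad g\in\mathbb R^m .$$
The assertion now follows from \eqref{maurey}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{couple}]
Put $\delta=2^{-1-q/r}M_q^{-q}$, and define a finitely supported array $f$ by
$$f(j,t)=\min\{\lambda\ge0:\Pb(\mu(t;X_j)\le\lambda)\ge\delta\}.$$
It depends only on the distributions of the individual matrices $X_j$. It therefore suffices to prove that $\Ex\|\bigoplus_jX_j\|_E^q\approx\norm f_E^q$.

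Grouping the singular values of each $X_j$ by their index modulo $3$, we get
$$\Big\|\bigoplus_jX_j\Big\|_E^r\le3\norm{(\mu(3t;X_j))_{j,t}}_E^r .$$
By \eqref{conc} and Lemma~\ref{quantile},
$$\Ex\Big\|\bigoplus_jX_j\Big\|_E^q\le3^{q/r}M_q^qC(\delta,q)^q\norm f_E^q .$$

For the lower bound, consider the random set $B=\{(j,t):\mu(t;X_j)<f(j,t)\}$. Each point lies in $B$ with probability at most $\delta$, so \eqref{conc} gives $\Ex\norm{f\chi_B}_E^q\le M_q^q\delta\norm f_E^q$. By Markov's inequality and the choice of $\delta$, we have $\norm{f\chi_B}_E^r\le\frac12\norm f_E^r$ with probability at least $1/2$. On this event,
$$\Big\|\bigoplus_jX_j\Big\|_E^r\ge\norm{f-f\chi_B}_E^r\ge\tfrac12\norm f_E^r .$$
Hence $\Ex\|\bigoplus_jX_j\|_E^q\ge2^{-1-q/r}\norm f_E^q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACL} Z. Altshuler, P. G. Casazza, B.-L. Lin, \emph{On symmetric basic sequences in Lorentz sequence spaces}, Israel J. Math. 15 (1973), 140--155.

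\bibitem{Arazy} J. Arazy, \emph{Basic sequences, embeddings, and the uniqueness of the symmetric structure in unitary matrix spaces}, J. Funct. Anal. 40 (1981), 302--340.

\bibitem{AL} J. Arazy, J. Lindenstrauss, \emph{Some linear topological properties of the spaces $C_p$ of operators on Hilbert space}, Compositio Math. 30 (1975), 81--111.

\bibitem{CD} N. L. Carothers, S. J. Dilworth, \emph{Subspaces of $L_{p,q}$}, Proc. Amer. Math. Soc. 104 (1988), 537--545.

\bibitem{CL} P. G. Casazza, B.-L. Lin, \emph{On symmetric basic sequences in Lorentz sequence spaces II}, Israel J. Math. 17 (1974), 191--218.

\bibitem{GHSY} C. Gao, J. Huang, F. Sukochev, Z. Yu, \emph{On isomorphic embeddings of noncommutative Lorentz spaces}, arXiv:2611.13631.

\bibitem{GH} T. Guo, J. Huang, \emph{On Pe{\l}czy\'nski's problem concerning the uniqueness of symmetric structure}, arXiv:2610.09923.

\bibitem{HSS} J. Huang, O. Sadovskaya, F. Sukochev, \emph{On Arazy's problem concerning isomorphic embeddings of ideals of compact operators}, Adv. Math. 406 (2022), 108530.

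\bibitem{HSY} J. Huang, F. Sukochev, Z. Yu, \emph{Arazy-type decomposition theorem for bounded linear operators and commutators on the trace class}, arXiv:2602.09579.

\bibitem{KPR} N. J. Kalton, N. T. Peck, J. W. Roberts, \emph{An $F$-space sampler}, Cambridge University Press, 1984.

\bibitem{LT1} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{LT2} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Maurey} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{ONeil} R. O'Neil, \emph{Integral transforms and tensor products on Orlicz spaces and $L(p,q)$ spaces}, J. Analyse Math. 21 (1968), 1--276.

\bibitem{Popa} N. Popa, \emph{Basic sequences and subspaces in Lorentz sequence spaces without local convexity}, Trans. Amer. Math. Soc. 263 (1981), 431--456.

\bibitem{S14} F. Sukochev, \emph{Completeness of quasi-normed symmetric operator spaces}, Indag. Math. 25 (2014), 376--388.
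\end{thebibliography}

\end{document}
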